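\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\DC}{{\rm DC}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Absolute continuity of the IDS]{A short proof of absolute continuity of the integrated density of states at non-critical energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Diophantine frequency and any analytic potential, we show that the Lyapunov exponent has bounded variation near every non-critical energy, so that the integrated density of states is absolutely continuous there. This gives a direct proof of a theorem of Ge, Jitomirskaya and Zhao on perturbations of the almost Mathieu operator, without homogeneity of the spectrum or almost reducibility. We also examine how the allowed perturbation depends on the frequency.
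\end{abstract}

\maketitle

\section{Introduction}
We consider the operators on $\ell^2(\Z)$
\begin{equation}\label{sch}
(H_{V,\alpha,x}u)_n=u_{n+1}+u_{n-1}+V(x+n\alpha)u_n,
\end{equation}
with $\alpha$ irrational, $x\in\T=\R/\Z$, and $V:\T\to\R$ analytic. We write $V\in C^\omega_h$ if $V$ is holomorphic in $|\Im z|<h$ and continuous up to the boundary, and $|V|_h$ for its supremum norm there. The model case is the perturbed almost Mathieu operator (AMO),
\begin{equation}\label{pamo}
V(x)=2\lambda\cos2\pi x+\e v(x).
\end{equation}

The transfer matrices and the complexified Lyapunov exponent are
\begin{gather*}
A(z)=\begin{pmatrix}E-V(z)&-1\\1&0\end{pmatrix},\qquad A_n(z)=A(z+(n-1)\alpha)\cdots A(z),\\
L_y(E)=\lim_{n\to\infty}\frac1n\int_\T\ln\|A_n(x+iy)\|\,dx,\qquad L=L_0.
\end{gather*}
The {\it acceleration} $\omega(E)$ is the right derivative of $L_y(E)/2\pi$ at $y=0$. Following Avila \cite{avila}, an energy in the spectrum $\Sigma$ is called
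\begin{enumerate}
\item {\it subcritical} if $L(E)=\omega(E)=0$;
\item {\it critical} if $L(E)=0<\omega(E)$;
\item {\it supercritical} if $L(E)>0$.
\end{enumerate}
Energies outside $\Sigma$ count as non-critical. The AMO with $|\lambda|\ne1$ has no critical energies \cite{avila}.

The integrated density of states (IDS) is $N(E)=\int_\T\mu_x(-\infty,E]\,dx$, with $\mu_x$ the spectral measure of $H_{V,\alpha,x}$ at $\delta_0$. Its absolute continuity was proved by Avila and Damanik \cite{ad} for the non-critical AMO, and by Goldstein and Schlag \cite{gs2} for almost every frequency when $L>0$.

Ge, Jitomirskaya and Zhao \cite{gjz} treated \eqref{pamo} at strongly Diophantine frequencies. For $|\lambda|>1$ they combine homogeneity of the spectrum \cite{dgsv}, a criterion of Sodin and Yuditskii \cite{sy}, analyticity of $L|_\Sigma$ \cite{avila} and non-tangential maximal functions. For $|\lambda|<1$ they use almost reducibility \cite{aj,avila1} and KAM theory \cite{afk}. Later proofs, based on Aubry duality, cover type I operators \cite{gj} and potentials that are large depending on $\alpha$ \cite{wxyz,lwyz}. We use none of these tools.

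We write $\alpha\in\DC$ if there are $\kappa>0$ and $\tau\ge1$ such that
$$
\dist(k\alpha,\Z)\ge\kappa|k|^{-\tau},\qquad k\in\Z\setminus\{0\}.
$$
This class contains the strongly Diophantine frequencies of \cite{gjz}, which already have full measure.

\begin{Theorem}\label{main}
Let $\alpha\in\DC$, $|\lambda|\ne1$ and $v\in C^\omega_h$. There is $\e_0>0$ such that the IDS for the potential \eqref{pamo} is absolutely continuous whenever $|\e|<\e_0$.

The threshold $\e_0$ depends only on $\lambda$, $h$, $|v|_h$ and the distance from $\alpha$ to a finite set $\mathcal Q(\lambda,h)\subset\Q/\Z$. If $\lambda=0$ or $|\lambda|(\sinh2\pi h-1)>2$, this set is empty and $\e_0$ is independent of $\alpha$.
\end{Theorem}

In particular $\e_0$ never involves the Diophantine constants. The cosine serves only to exclude critical energies, and the general statement is as follows.

\begin{Theorem}\label{main0}
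Let $\alpha\in\DC$ and let $V$ be real analytic. Near every non-critical energy, $L$ has bounded variation and $N$ is absolutely continuous. If $H_{V,\alpha,x}$ has no critical energy and $W$ is real analytic, then the IDS of $H_{V+\e W,\alpha,x}$ is absolutely continuous for all small $\e$.
\end{Theorem}

\begin{Remark}
The last assertion is \cite[Theorem 1.2]{gjz} at the given frequency, without the assumption $\omega\le1$ and without the almost reducibility conjecture. Our method needs an arithmetic condition even in the subcritical regime, since for generic $\alpha$ the variation of $L$ can be infinite \cite{avila}.
\end{Remark}

\begin{Remark}\label{threshold}
In \cite[Theorem 1.1]{gjz} the threshold is stated to be independent of $\alpha$ for every $v$. For narrow strips and $\alpha$ approaching $\mathcal Q(\lambda,h)$ we do not prove this, and we do not know whether it is true. Nothing is lost relative to the proof in \cite{gjz}, however. That proof first establishes positivity of $L$, or almost reducibility on the spectrum. Either excludes critical energies, so Theorem \ref{main0} applies to {\it every pair $(\alpha,\e)$ which that proof covers}.

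For $|\lambda|>1$, the Example Theorem of \cite{avila}, as worded, gives positivity uniformly in $\alpha$. With that input Theorem \ref{main0} gives a uniform threshold too, but we do not rely on it. For $0<\lambda<1$ the uniform version of the input is false, as we prove in the Appendix. Thus the threshold produced in \cite{gjz} also depends on $\alpha$ in general. The frequency-uniform stability of the AMO in \cite{gjy} is likewise stated for wide strips.
\end{Remark}

We now describe the proof. By the F.~and M.~Riesz theorem, it suffices to bound the variation of $L$. In the supercritical regime, $L$ is the sum of a rapidly convergent series whose terms have polynomial algebraic complexity. B\'ezout's theorem shows that the series converges in variation as well. In the subcritical regime, $L$ vanishes on $\Sigma$ and is concave in each gap, and its height in the gap with label $k$ decays rapidly in $k$. Both rates come from one application of Cartan's estimate, Lemma \ref{growth}. Besides classical facts, we quote only the continuity of $L$ and the two basic theorems of \cite{avila}.

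Several ingredients have well-known origins. Lemma \ref{ldt} is a weak form of the large deviation theorem of Bourgain and Goldstein \cite{bg}. Inequality \eqref{ap} is the simplest case of the avalanche principle of Goldstein and Schlag \cite{gs1}, who also made systematic use of Cartan's estimate. Fourier truncation followed by algebraic counting is used in \cite{bg,gs2,hsy}. The idea of controlling the angle between the invariant directions across a strip, by combining translation along orbits with potential theory, comes from Avila \cite{avila2}. Summability of the heights is the Parreau--Widom condition, whose link with absolute continuity is classical (see \cite{sy}). Decay of subcritical gaps was previously obtained by reducibility \cite{lyzz}.

\section{Preliminaries}
Matrix norms are Hilbert--Schmidt norms. For $\alpha\in\DC$ we put $\sigma=1/(2\tau)$.

\subsection{Cocycles and the Lyapunov exponent}
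An $\mathrm{SL}(2,\C)$ cocycle $(\alpha,A)$ is {\it uniformly hyperbolic} (UH) if it has continuous invariant line fields $u^+$ and $u^-$ that are uniformly expanded and uniformly contracted, respectively. This is an open condition in $(\alpha,A)$, rational $\alpha$ included. On this open set the Lyapunov exponent is continuous and $u^\pm$ depend holomorphically on $A$. By subadditivity, the Lyapunov exponent is upper semicontinuous everywhere. See \cite{avila} for these standard facts.

\begin{Theorem}[\cite{bj,jks}]\label{cont}
$L$ is continuous in $(\alpha,V,E)\in(\R\setminus\Q)\times C_h^\omega\times\R$.
\end{Theorem}

\begin{Theorem}[Theorems 5 and 6 of \cite{avila}]\label{global}
For irrational $\alpha$ and real $E$, the even convex function $y\mapsto L_y(E)$ is piecewise affine with slopes in $2\pi\Z$. If it is positive and affine near $y_0$, then $(\alpha,A(\cdot+iy_0))$ is UH.
\end{Theorem}

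These give the usual stability of non-criticality.

\begin{Lemma}\label{stable}
Every non-critical point of $(\R\setminus\Q)\times C_h^\omega\times\R$ has a neighborhood on which either {\rm(i)} $L\ge\gamma$, or {\rm(ii)} $L_y=L$ for $|y|\le\gamma$, with a constant $\gamma>0$. No point of this neighborhood is critical.
\end{Lemma}
\begin{proof}
If $L>0$ at the given point, Theorem \ref{cont} gives (i). Otherwise $L_{2\gamma}=0$ there for some $\gamma>0$, so $L_{2\gamma}<2\pi\gamma$ nearby. A positive slope anywhere in $[0,\gamma]$ would force $L_{2\gamma}\ge2\pi\gamma$. Hence (ii) holds.
\end{proof}

\subsection{The rotation number and the IDS}
The following facts are classical \cite{as,j,jm}; see also \cite{damanik}. The measure $dN$ has support $\Sigma$, and the Thouless formula holds:
$$
L(E)=\int\ln|E-E'|\,dN(E').
$$
Hence $L$ is concave on each {\it gap}, that is, on each component of $\R\setminus\Sigma$. A real $E$ lies in a gap if and only if $(\alpha,A)$ is UH. In that case let $k(E)$ be the degree of $u^+:\T\to\R\mathbb P^1$. The fibered rotation number $\rho$ then satisfies
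$$
1-N(E)=2\rho(E)\equiv k(E)\alpha\pmod 1.
$$
So $k$ is constant on each gap, and each integer labels at most two gaps.

\begin{Lemma}\label{riesz}
If $L$ has bounded variation on an open interval $I$, then $N$ is absolutely continuous on $I$.
\end{Lemma}
\begin{proof}
By the Thouless formula, the distribution $G=dL-i\pi\,dN$ equals $(E+i0)^{-1}*dN$. Its Fourier transform $\widehat G=-2\pi i\,\mathbf 1_{(0,\infty)}\widehat{dN}$ is bounded and vanishes on the negative axis. Let $\chi\in C_c^\infty(I)$ be real, with support of diameter less than $2\pi$. Then $\chi G$ is a finite measure, which we view on $\R/2\pi\Z$. Its Fourier coefficients are proportional to $(\widehat\chi*\widehat G)(k)$, so they are $O(k^{-2})$ as $k\to-\infty$. After we subtract a continuous density, they vanish for all $k<0$. Such a measure is absolutely continuous by the F.~and M.~Riesz theorem \cite[Theorem 17.13]{rudin}. Therefore so is $\Im(\chi G)=-\pi\chi\,dN$.
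\end{proof}

\subsection{A growth lemma}
We recall Cartan's estimate \cite[Chapter I, Theorem 11]{levin}. Let $f$ be holomorphic on $|z-z_0|\le2eR$, with $f(z_0)=1$ and $\ln|f|\le m$, and let $0<\eta\le1$. Then
\begin{equation}\label{cartan}
\ln|f(z)|\ge-\Big(2+\ln\frac{3e}{2\eta}\Big)m
\end{equation}
for $|z-z_0|\le R$, outside disks whose radii sum to at most $4\eta R$.

\begin{Lemma}\label{growth}
Let $\alpha\in\DC$ and $0<h\le1$. Let $F$ be a $1$-periodic matrix function, holomorphic near $|\Im z|\le h$ and real on $\R$, with $1\le\|F(z+\alpha)\|\le K\|F(z)\|$ on this strip. Put
$$
M(y)=\max_{x\in\T}\ln\|F(x+iy)\|.
$$
Suppose that $0\le y<y+r\le h$, and that $\ln\|F(x+iy)\|\le T$ for all $x$ in a set $B\subset\T$ of measure $b>0$. Then, with $C=C(\alpha,K)$,
$$
M(y)\le T+Cr^{-\tau}+C\ln(2/b)\,\big(M(y+r)-M(y)\big).
$$
\end{Lemma}
\begin{proof}
The function $M$ is even, and convex by the three lines theorem, so it is nondecreasing on $[0,h]$. Let $M(y)$ be attained at $z_0=x_0+iy$, and put $R=r/2e$. By averaging, some interval $J$ of length $R$ has $|B\cap J|\ge bR$.

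The first continued fraction denominator $q>3/R$ of $\alpha$ is at most $Cr^{-\tau}$, and the points $j\alpha$, $0\le j<q$, meet every interval of length $R$. Choose such a $j$ with $x_0\in J+j\alpha$. Modulo $1$, the set $B'=(B\cap J)+j\alpha+iy$ lies within $R$ of $z_0$. It has length at least $bR$, and $\ln\|F\|\le T+q\ln K$ on it.

The function $f(z)=\tr\big(F(z)F(z_0)^*\big)/\|F(z_0)\|^2$ satisfies $f(z_0)=1$ and $\ln|f|\le\ln\|F\|-M(y)$. Apply Cartan's estimate with $m=M(y+r)-M(y)$ and $\eta=b/10$. The exceptional disks cannot cover $B'$, and \eqref{cartan} at an uncovered point gives the claim.
\end{proof}

In the next two sections $I$ is a compact interval, $0<h\le1$, and $V$ is holomorphic in $|\Im z|<2h$. We let $K$ be the maximum of $\|A(z)\|^2$ over $E\in I$ and $|\Im z|\le h$. The constants $C,c>0$ do not depend on $E\in I$ or on $n$.

\section{Proof for the supercritical case}

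\begin{Theorem}\label{sup}
If $\alpha\in\DC$ and $L\ge\gamma>0$ on $I$, then $L$ has bounded variation on $I$.
\end{Theorem}

We need two facts. The first is that the transfer matrices are rarely small.

\begin{Lemma}\label{ldt}
Under these assumptions, $\int_\T\|A_n(x)\|^{-2}dx\le Ce^{-cn^\sigma}$ for $E\in I$.
\end{Lemma}
\begin{proof}
Since $A_n(z+\alpha)=A(z+n\alpha)A_n(z)A(z)^{-1}$, Lemma \ref{growth} applies to $F=A_n$. Subadditivity gives $M(0)\ge\gamma n$, and convexity gives $M(r)-M(0)\le rM(h)/h\le Cnr$. Let $b$ be the measure of $\{x:\ln\|A_n(x)\|\le\gamma n/2\}$. If $b>0$ and $n$ is large, the choice $y=0$, $r=n^{-\sigma}$ yields
$$
\gamma n/2\le C\sqrt n+Cn^{1-\sigma}\ln(2/b).
$$
Thus $b\le2e^{-cn^\sigma}$. The integral is at most $b+e^{-\gamma n}$.
\end{proof}

The second turns smallness of a phase average into smallness of its variation.

\begin{Proposition}\label{var}
Let $g(x,E)=\ln(p_1/p_2)$, where $p_1,p_2$ are real polynomials of degree at most $d$ in $(\cos2\pi x,\sin2\pi x,E)$, positive on $\T\times I$. Suppose that $|g|\le m$ on $\T\times I$, and that $\int_\T|g(x,E)|\,dx\le\eta$ for every $E\in I$. Then $D(E)=\int_\T g(x,E)\,dx$ satisfies
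$$
\int_I|D'(E)|\,dE\le8d^2\sqrt{m\eta}.
$$
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{sup}]
Let $\varphi_n(x,E)=\ln\|A_{n+1}(x)\|-\ln\|A_n(x+\alpha)\|$. By telescoping, the Ces\`aro means of $\int_\T\varphi_n\,dx$ tend to $L$. With $X=A(x+n\alpha)$, $Y=A_{n-1}(x+\alpha)$ and $Z=A(x)$, we have
\begin{equation}\label{ap}
|\varphi_n-\varphi_{n-1}|=\left|\ln\frac{\|XYZ\|\,\|Y\|}{\|XY\|\,\|YZ\|}\right|\le C\|Y\|^{-2}.
\end{equation}
Indeed, the quotient equals $1$ if $Y$ is replaced by a matrix of rank one. As $\det Y=1$, there is such a matrix within $\sqrt2/\|Y\|$ of $Y$, and all four norms are comparable to $\|Y\|$.

Define $\tilde\varphi_n$ like $\varphi_n$, with $V$ replaced by its Fourier partial sum of degree $n^2$. Then $|\tilde\varphi_n-\varphi_n|\le C^ne^{-cn^2}$. By \eqref{ap} and Lemma \ref{ldt}, Proposition \ref{var} applies to $g=2(\tilde\varphi_n-\tilde\varphi_{n-1})$ with $d\le Cn^3$, $m=C$ and $\eta=Ce^{-cn^\sigma}$. So the smooth functions $D_n=\int_\T\tilde\varphi_n\,dx$ satisfy
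$$
\sup_I|D_n-D_{n-1}|+\int_I|D_n'-D_{n-1}'|\,dE\le Cn^6e^{-cn^\sigma}.
$$
They therefore converge to a function of bounded variation. The limit is $L$, because their Ces\`aro means tend to $L$.
\end{proof}

\subsection{Proof of Proposition \ref{var}}
Suppose first that $g$ does not depend on $x$. Then $|g|\le\min(m,\eta)$, and $g$ is constant or takes each value at most $d$ times, so the bound holds. Otherwise $g(\cdot,E)$ is constant for only finitely many $E$, which we discard.

Let $s\ne0$ be a regular value of $g(\cdot,E)$. Call $(a,b)\subset\T$ an {\it $s$-arc} if $g=s$ at its endpoints and $g/s>1$ inside. Each solution of $g(x,E)=s$ is an endpoint of exactly one $s$-arc. By Chebyshev's inequality, the length $\ell=b-a$ of an $s$-arc satisfies
$$
\ell\le\min(1,\eta/|s|)\le\sqrt{\eta/|s|}.
$$
When $E$ varies with $s$ fixed, the endpoints move with velocity $-g_E/g_x$. Thus
$$
\ell'=\frac{g_E}{g_x}(a)-\frac{g_E}{g_x}(b)=\operatorname{sgn}(s)\Big(\frac{g_E}{|g_x|}(a)+\frac{g_E}{|g_x|}(b)\Big).
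$$
The substitution $s=g(x,E)$ in $D'=\int_\T g_E\,dx$ now gives
\begin{equation}\label{coarea}
|D'(E)|=\bigg|\int_{-m}^m\sum_{x:\,g(x,E)=s}\frac{g_E}{|g_x|}\,ds\bigg|\le\int_{-m}^m\sum_{s\text{-arcs}}|\ell'|\,ds.
\end{equation}

Fix $s$ and integrate the last sum over the open set of $E$ for which $s$ is a regular value. Substituting $t=\ell(E)$ along each arc, we get
$$
\int\sum_{s\text{-arcs}}|\ell'|\,dE=\int_0^{\sqrt{\eta/|s|}}\nu(t)\,dt,
$$
where $\nu(t)$ counts the pairs $(a,E)$ for which $(a,a+t)$ is an $s$-arc with $\ell'\neq0$. Such a pair solves
$$
g(a,E)=g(a+t,E)=s,
$$
with Jacobian $-g_x(a)g_x(a+t)\ell'\ne0$. In the variables $(\cos2\pi a,\sin2\pi a,E)$ it is therefore a nondegenerate solution of three polynomial equations: that of the unit circle, and $p_1=e^sp_2$ at $a$ and at $a+t$. Their degrees are at most $2,d,d$, so $\nu(t)\le2d^2$ by B\'ezout's theorem. By \eqref{coarea} and Tonelli's theorem, $\int_I|D'|\,dE\le2d^2\int_{-m}^m\sqrt{\eta/|s|}\,ds=8d^2\sqrt{m\eta}$.\qed

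\section{Proof for the subcritical case}

\begin{Theorem}\label{sub}
If $\alpha\in\DC$ and $L_y(E)=L(E)$ for all $|y|<2h$ and $E\in I$, then $L$ has bounded variation on $I$.
\end{Theorem}

This follows from a bound on $L$ in the gaps.

\begin{Proposition}\label{gap}
Under these assumptions, if $E\in I$ and $L(E)>0$, then $E\notin\Sigma$ and $L(E)\le Ce^{-c|k(E)|^\sigma}$.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{sub}]
By Proposition \ref{gap}, on $I$ we have $L=\sum_JL\mathbf 1_J$, where $J$ runs over the gaps. Since $L$ is nonnegative and concave on $J$, the variation of $L\mathbf 1_J$ on $I$ is at most $2\sup_{J\cap I}L$. Hence the variation of $L$ is at most $C\sum_{k\in\Z}e^{-c|k|^\sigma}<\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{gap}}
By Theorem \ref{global}, $(\alpha,A(\cdot+z))$ is UH for all $|\Im z|<2h$. So $E\notin\Sigma$, and $u^\pm$ extend holomorphically to this strip. Let $P(z)$ be the projection onto $u^+(z)$ along $u^-(z)$. It is holomorphic and real on $\R$, and $\|P\|^{-1}$ is the sine of the angle between $u^+$ and $u^-$. Since $P(z+\alpha)=A(z)P(z)A(z)^{-1}$, Lemma \ref{growth} applies to $F=P$. We will show that
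\begin{equation}\label{two}
c|k(E)|\le M(h/2)\le C_1T^{2\tau},\qquad\text{where } T=\ln\frac{4K}{L(E)}.
\end{equation}
This gives $T\ge c|k(E)|^\sigma$, which is the proposition.

For the upper bound, represent $u^\pm$ by unit vectors with nonnegative inner product. Then $|u^+-u^-|\le2\|P\|^{-1}$ and $|Au^\pm|\ge\|A\|^{-1}$. So on every line $\Im z=y\in[0,h]$,
$$
2L(E)=\int_\T\big(\ln|Au^+|-\ln|Au^-|\big)\,dx\le2K\int_\T\|P\|^{-1}dx.
$$
Put $\beta=L(E)/2K$, so that $T=\ln(2/\beta)$. The function $\|P\|^{-1}$ is at most $1$ and has mean at least $2\beta$. Hence $T>1$, and $\|P\|^{-1}\ge\beta$ on a set of measure at least $\beta$. Lemma \ref{growth} gives
\begin{equation}\label{blow}
M(y)\le T+Cr^{-\tau}+CT\big(M(y+r)-M(y)\big),\qquad0\le y<y+r\le h.
\end{equation}

Suppose that $M(h/2)>C_1T^{2\tau}$, with $C_1$ a large constant. Set
$$
y_0=h/2,\qquad r_j=M(y_j)^{-\sigma},\qquad y_{j+1}=y_j+r_j.
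$$
As $M$ is nondecreasing, $T+Cr_j^{-\tau}=T+C\sqrt{M(y_j)}\le M(y_j)/2$. So as long as $y_{j+1}\le h$, inequality \eqref{blow} gives
$$
M(y_{j+1})\ge(1+c/T)M(y_j).
$$
The steps $r_j$ therefore decrease geometrically, and their partial sums are at most $CTr_0\le CC_1^{-\sigma}<h/2$. By induction all the $y_j$ stay in $[0,h]$, while $M(y_j)\to\infty$. This contradicts $M(h)<\infty$.

For the lower bound in \eqref{two} we may assume $k=k(E)\ne0$. Then $u^+:\T\to\R\mathbb P^1$ takes every value at least $|k|$ times. The entry $P_{11}$ equals $0$ where $u^+$ is vertical and $1$ where $u^+$ is horizontal. So $P_{11}(x_1)=1$ for some real $x_1$, and $P_{11}$ has at least $|k|$ zeros in $[x_1,x_1+1]$. Map the strip $\{z\in\C:|\Im z|<h/2\}$ conformally onto the unit disk, sending $x_1$ to $0$. These zeros land in a smaller concentric disk whose radius depends only on $h$. Jensen's formula gives $|k|\le CM(h/2)$.\qed

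\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{main0}]
By Lemma \ref{stable}, a non-critical energy is interior to an interval on which Theorem \ref{sup} or Theorem \ref{sub} applies. Lemma \ref{riesz} then gives the first assertion. The spectra of $H_{V+\e W,\alpha,x}$, $|\e|\le1$, lie in one compact interval. If there is no critical energy at $\e=0$, then by Lemma \ref{stable} and compactness there is none for small $\e$. This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The existence of $\e_0$ is the case $V=2\lambda\cos2\pi x$ of Theorem \ref{main0}. It remains to see what $\e_0$ depends on.

Let $\mathcal Q(\lambda,h)$ be the set of limits in $\T$ of irrationals $\alpha_j$ at which some potentials $2\lambda\cos2\pi x+f_j$, with $|f_j|_h\to0$, have critical energies $E_j$. By compactness and Theorem \ref{main0}, it suffices to show that this set is as described. Let $\alpha_j\to\alpha_*$ and, passing to a subsequence, $E_j\to E_*$. Write $L^j_y$ for the exponents along the sequence. By criticality, $L^j_0=0$ and $L^j_y$ has slope at least $2\pi$ for $y>0$. Below, $A$ and $L_y$ refer to the AMO at $(\alpha_*,E_*)$.

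By Lemma \ref{stable}, $\alpha_*$ is rational, say $p/q$ in lowest terms. Then $qL_y$ is the mean over $x$ of the logarithm of the spectral radius of $A_q(x+iy)$. Chambers' formula \cite{chambers} reads
$$
\tr A_q(z)=\Delta-2\lambda^q\cos2\pi qz,
$$
with $\Delta$ independent of $z$. Since UH is an open condition, $(\alpha_*,A)$ is not UH. So $|\tr A_q|\le2$ somewhere on $\R$, and $|\Delta|\le2+2|\lambda|^q$.

If $|\lambda|<1$, fix $y\in(0,h)$ with $|\lambda|e^{2\pi y}\le1$. Then $|\tr A_q|\le6$ on $\Im z=y$, and upper semicontinuity gives $2\pi y\le L_y\le(\ln7)/q$. This bounds $q$. If $\lambda=0$, then $L_y=0$ and no $q$ is possible.

Next we show, for any $|\lambda|\ne1$, that $q$ cannot satisfy
\begin{equation}\label{wide}
|\lambda|^q(\sinh2\pi qh-1)>2.
\end{equation}
If it did, then $|\tr A_q|>2$ on a half-plane $\Im z\ge h'$ with $0<h'<h$. There the cocycle is UH, and the larger eigenvalue of $A_q$ is holomorphic, nonzero and asymptotic to $-\lambda^qe^{-2\pi iqz}$. Hence
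$$
L^j_y\to L_y=\ln|\lambda|+2\pi y,\qquad h'\le y\le h.
$$
A slope of $L^j_y$ above $2\pi$ in $[0,h']$ would force slopes of at least $4\pi$ in $[h',h]$, which is impossible for large $j$. So $L^j_{h'}=2\pi h'$ and $|\lambda|=1$, a contradiction.

For $|\lambda|>1$, \eqref{wide} holds for all large $q$, so $q$ is again bounded. Finally, if \eqref{wide} holds for $q=1$ then it holds for all $q$, because $\sinh qt-1\ge(\sinh t-1)^q$ when $\sinh t\ge1$.
\end{proof}

\appendix
\section{Subcriticality is not stable uniformly in the frequency}
The following example justifies Remark \ref{threshold}. It is not used in the proofs above.

\begin{Proposition}
Let $0<\lambda<1$. There are a real analytic $v$, numbers $\e_j\to0$ and strongly Diophantine $\alpha_j$ such that the potential $2\lambda\cos2\pi x+\e_jv$ has a supercritical energy at frequency $\alpha_j$.
\end{Proposition}

Almost reducibility at an energy in the spectrum forces $L=0$, so it fails at these energies.

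\begin{proof}
Put $c=\frac1{10}\ln(1+\lambda/2)$ and $h=c/(10\pi)$. Fix $h_1>h$ with $\lambda_1:=\lambda+10e^{-2\pi h_1}<1$. Let $V_0$ be a real trigonometric polynomial with $|V_0-2\lambda\cos2\pi x|_{h_1}\le\lambda/4$. We first create a supercritical energy by an arbitrarily small change of $V_0$ in $C^\omega_h$.

Take the frequency $1/q$ with $q$ large, and let $\Theta(z,E)=\tr A_q(z)$ for $V_0$ and complex $|E|\le6$. This function is $1/q$-periodic in $z$ and bounded by $2(\lambda_1e^{2\pi h_1})^q$ on $|\Im z|\le h_1$. Estimating its Fourier coefficients gives, uniformly as $q\to\infty$,
\begin{equation}\label{flat}
\Theta(z,E)=\Theta(0,E)+o(1),\qquad|\Im z|\le1/q.
\end{equation}

Let $\Lambda$ be the $q$ consecutive sites starting at $\lfloor q/2\rfloor$, and let $\mathcal D\subset\R$ be the set of eigenvalues of $H_{V_0,1/q,0}$ restricted to $\Lambda$. For $\Re E\ge2$ write $\Theta(0,E)=\zeta+\zeta^{-1}$ with $|\zeta|\ge1$. Take a solution at energy $E$ with $\psi_{n+q}=\zeta\psi_n$ and $\max_\Lambda|\psi|=1$. Then $|\psi|\le|\zeta|$ on $\Lambda$ and $\Lambda\pm q$. Within $q/8$ of $q/2+q\Z$ we have $V_0(n/q)\le-\lambda$, and so $(2+\lambda)|\psi_n|\le|\psi_{n-1}|+|\psi_{n+1}|$. Iterating gives $|\psi|\le e^{-cq}|\zeta|$ at the two sites adjacent to $\Lambda$. Using $\psi|_\Lambda$ as a trial vector, we obtain
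\begin{equation}\label{agmon}
\dist(E,\mathcal D)\le2e^{-cq}|\zeta|.
\end{equation}

The top $E_0$ of the spectrum of $H_{V_0,1/q,0}$ tends to $2+\max V_0\in(2,5)$. Since $\mathcal D$ has $q$ points, we can choose $0<\mu\le e^{-cq/4}$ so that both points $E_0\pm\mu\cosh2\pi$ are at least $2e^{-cq/2}$ away from $\mathcal D$. The ellipse $\{E_0-\mu\sin2\pi qz:\Im z=1/q\}$, whose axes have ratio $\coth2\pi<2$, is then at least $e^{-cq/2}$ away from $\mathcal D$. Let
$$
V_1=V_0+\mu\sin2\pi qx,\qquad\text{so that}\quad|V_1-V_0|_h\le e^{-cq/20}.
$$
The trace for $V_1$ at $E_0$ is $\Theta(z,E_0-\mu\sin2\pi qz)$. By \eqref{flat} and \eqref{agmon}, its modulus exceeds $2e^{cq/3}$ on $\Im z=1/q$. On that line the cocycle is thus UH, with exponent at least $c/3$.

It follows that $L_{1/q}(E)\ge c/4$ for all $(\alpha,V,E)$ near $(1/q,V_1,E_0)$ in $\R\times C^\omega_h\times\R$. Since $L_h(E)$ is bounded independently of $q$, convexity in $y$ gives $L(E)\ge c/4-O(1/q)>0$. Moreover, $E_0$ is in the spectrum of $H_{V_1,1/q,0}=H_{V_0,1/q,0}$. By strong convergence, $H_{V,\alpha,0}$ has spectrum arbitrarily near $E_0$ as $(\alpha,V)\to(1/q,V_1)$. So for some strongly Diophantine $\alpha$, every $V$ in a $C^\omega_h$-neighborhood of $V_1$ has a supercritical energy.

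Now let $v_0=0$. Given a trigonometric polynomial $v_{j-1}$, choose $0<\e_j<1/j$ with $\e_j|v_{j-1}|_{h_1}\le\lambda/4$. Apply the construction to $V_0=2\lambda\cos2\pi x+\e_jv_{j-1}$, obtaining $V_1$, a frequency $\alpha_j$ and a neighborhood $U_j$. Put $v_j=v_{j-1}+(V_1-V_0)/\e_j$. If $q$ is taken large enough at each step, then $v_j$ converges in $C^\omega_h$ to some $v$ with $2\lambda\cos2\pi x+\e_jv\in U_j$ for every $j$.
\end{proof}

\end{document}
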